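\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Classification of Leavitt Path Algebras of Digraphs with Disjoint Cycles up to Morita Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The monoid of finitely generated projective modules, with the simple ones marked, is a complete Morita invariant for Leavitt path algebras of row-countable digraphs with pairwise disjoint cycles. The field is arbitrary, and neither the Gelfand-Kirillov dimension nor the number of vertices or cycles is bounded. Every isomorphism of the invariant comes from an equivalence defined over $\Z$. We also classify these algebras up to isomorphism and up to derived equivalence. For finite digraphs, Morita equivalence of complete reductions is generated by two moves that add shortcuts. The invariant ceases to be complete if either hypothesis on the digraph is dropped.
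\end{abstract}

\section{Introduction}

Two distinct cycles through a vertex of a digraph $\Gamma$ generate a free subalgebra of its Leavitt path algebra $L_\F(\Gamma)$. So finite Gelfand-Kirillov dimension forces the cycles to be pairwise disjoint, and for finite digraphs the converse holds \cite{aajz}. This paper classifies the Leavitt path algebras of row-countable digraphs with disjoint cycles.

Ko\c{c} and \"Ozayd\i n \cite[Section 5.3]{ko} proved that, for finite digraphs and Gelfand-Kirillov dimension less than 4, Morita equivalence amounts to isomorphism of the complete reductions. In higher dimensions there are additional arrows, the shortcuts, whose effect they left open. Over $\mathbb C$ an answer can be extracted from the work of Eilers, Restorff, Ruiz and S\o rensen. They classified the $C^*$-algebras of finite digraphs with disjoint cycles by graph moves and filtered $K$-theory \cite{errs1}. They then classified all unital graph $C^*$-algebras, and proved that Morita equivalent unital complex Leavitt path algebras have stably isomorphic completions \cite{errs2}. For countable acyclic digraphs there is Elliott's classification of ultramatricial algebras \cite{ell}.

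The graded problem, which concerns a finer equivalence relation, is studied for disjoint cycles in \cite{hsv,vas,adn}. In particular, Va\v s \cite{vas} treats graded isomorphism for countable digraphs having finitely many cycles, sinks and infinite emitters, in which every infinite path ends in a cycle.

Our main result (Theorem \ref{main}) says that, over any field, the Morita type of a row-countable digraph with disjoint cycles is determined by the monoid of finitely generated projective modules together with the classes of the simple ones. There may be infinite chains of cycles in both directions, arbitrary acyclic parts between them, and uncountably many vertices. The proof is algebraic and uses none of the classification theorems above.

Section 2 fixes notation and reduces the problem to row-finite digraphs whose cycles are loops. In Section 3 we show that the marked monoid determines each loop and the sum of the targets of its exits. In Section 4 we lift isomorphisms of monoids to equivalences (Theorem \ref{lift}). The outline is Elliott's intertwining \cite{ell}, combined with Kaplansky's reduction to countable steps \cite{kap}. The main new step is Lemma \ref{extend}, which takes the place of the usual uniqueness theorem. In Section 5 we prove that finitely presented modules without self-extensions are projective, which reduces derived equivalence to Morita equivalence. Section 6 contains the classification, the description of shortcuts (Theorem \ref{short}), and examples showing that both hypotheses are needed.

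\section{Preliminaries}

\subsection{Digraphs}

Let $\Gamma=(V,E,s,t)$ be a digraph. It is \emph{row-finite} (\emph{row-countable}) if each $s^{-1}(v)$ is finite (countable). Cycles have no repeated vertices and are taken up to rotation. We write $u\leadsto v$, and call $v$ a \emph{successor} of $u$, if there is a path of length $\geq0$ from $u$ to $v$. A set $H\subseteq V$ is \emph{hereditary} if it is closed under successors. For row-finite $\Gamma$, it is \emph{saturated} if it contains each nonsink all of whose arrows end in $H$. The full subgraphs on $H$ and on $V\setminus H$ are $\Gamma_H$ and $\Gamma_{/H}$. A subgraph is \emph{complete} if each of its nonsinks keeps all the arrows it emits in $\Gamma$.

We call $\Gamma$ \textbf{triangular} if it is row-finite and its cycles are pairwise disjoint loops. Then $\leadsto$ is a partial order, and each vertex is a sink, a \emph{loop vertex}, or \emph{transient} (a nonsink without a loop). Saturating a hereditary set adds only transient vertices.

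\subsection{Leavitt Path Algebras}

Throughout, $\F$ is a field and ${\bf k}$ is a commutative ring with 1. The $*$-algebra $L_{\bf k}(\Gamma)$ is generated by orthogonal idempotents $v=v^*$ $(v\in V)$ and elements $e,e^*$ $(e\in E)$, subject to
\[
(se)e=e=e(te),\qquad e^*f=\delta_{e,f}\,te,\qquad v=\sum_{se=v}ee^*\quad\text{if }0<|s^{-1}(v)|<\infty,
\]
and the adjoint relations. It is spanned by the $pq^*$ with $p,q$ paths. Modules are unital right modules. Two rings are \emph{Morita equivalent} if their module categories are equivalent, and \emph{derived equivalent} if their unbounded derived categories are equivalent as triangulated categories.

Let $\cV(R)$ be the monoid of isomorphism classes of finitely generated projective $R$-modules. An isomorphism $\cV(R)\to\cV(R')$ is \textbf{marked} if it restricts to a bijection between the classes of simple projective modules. In a commutative monoid, $x\le y$ means that $x$ is a summand of $y$. The order ideal generated by $y$ is $\gen y=\{x\mid x\le ny\text{ for some }n\}$.

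For row-finite $\Gamma$, the \emph{graph monoid} $M_\Gamma$ has generators $V$ and a relation $v=\sum_{se=v}te$ for each nonsink $v$. To \emph{rewrite} a formal sum of vertices is to replace a term $v$ by $\sum_{se=v}te$, finitely many times. A nonempty sum is never 0 in $M_\Gamma$.

\begin{fact}[{\cite[Sections 3--7]{amp}}]\label{amp}
Let $\Gamma$ be row-finite.
\begin{enumerate}
\item[(i)] The map $v\mapsto[vL_\F(\Gamma)]$ gives $M_\Gamma\cong\cV(L_\F(\Gamma))$. Likewise $M_\Gamma\cong\cV(C^*(\Gamma))$.
\item[(ii)] (Confluence) Two formal sums are equal in $M_\Gamma$ if and only if they can be rewritten to the same sum. Any two decompositions of an element have a common refinement.
\item[(iii)] (Separativity) If $a+c=b+c$ and $c\in\gen a\cap\gen b$, then $a=b$.
\item[(iv)] The order ideals are the submonoids $M_H$ generated by the hereditary saturated sets $H$, and $H=\{v\mid v\in M_H\}$.
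\end{enumerate}
\end{fact}

By confluence, $M_H$ is the graph monoid of $\Gamma_H$. Sending $H$ to 0 gives a homomorphism $M_\Gamma\to M_{\Gamma_{/H}}$ under which the preimage of 0 is $M_H$.

\begin{fact}\label{std}
Let $\Gamma$ be row-finite and $L=L_\F(\Gamma)$.
\begin{enumerate}
\item[(i)] Submodules of projective left or right $L$-modules are projective \cite[Section 3]{ag}.
\item[(ii)] $L$ is semiprime. If $H$ is hereditary and saturated, then the ideal $I(H)$ it generates has local units and $L/I(H)\cong L_\F(\Gamma_{/H})$ \cite[Chapter 2]{aam}.
\item[(iii)] If $v$ carries a loop with no exit, then $LvL$ is a ring of finitely supported matrices over $vLv\cong\F[x,x^{-1}]$, and $v$ is a diagonal matrix unit \cite[Section 2.7]{aam}.
\end{enumerate}
\end{fact}

We also use the Graded Uniqueness Theorem \cite{tom}: a $\Z$-graded homomorphism on $L_{\bf k}(\Gamma)$ which is injective on each ${\bf k}v$ is injective. The row-countable case follows from the countable one by passing to countable hereditary sets. In particular, for row-finite $\Gamma$, complete subgraphs give subalgebras, and $L_{\bf k}(\Gamma)$ is the directed union of those given by finite complete subgraphs.

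\subsection{The Category $\cP_\Gamma$}

Let $\Gamma$ be row-finite. The objects of $\cP_\Gamma$ are the finite lists of vertices, and $\oplus$ is concatenation. A morphism $(v_j)\to(u_i)$ is a matrix with $(i,j)$ entry in $u_iL_\Z(\Gamma)v_j$. We write $[X]\in M_\Gamma$ for the sum of the list $X$. In these categories \emph{all isomorphisms, of objects or of functors, are required to be unitary}: $a^{-1}=a^*$.

Order each $s^{-1}(v)$, putting loops first. The defining relations say precisely that, for each nonsink $v$, the row
\[
\theta_v=(e)_{se=v}:\ \bigoplus_{se=v}te\longrightarrow v
\]
is an isomorphism. This is the description by universal isomorphisms used in \cite{amp}; see also \cite[Section 2.3]{ko}. Hence any choice of objects $\Phi v$ and isomorphisms $\Phi\theta_v:\bigoplus\Phi(te)\to\Phi v$ in $\cP_\Lambda$ extends uniquely to an additive $*$-functor $\Phi:\cP_\Gamma\to\cP_\Lambda$ acting entrywise on matrices. By a \emph{functor} we always mean one of this form. An isomorphism $\Phi\to\Psi$ is a family of isomorphisms $\Phi v\to\Psi v$ compatible with the $\theta_v$.

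The $\theta_v$ and Fact \ref{amp}(i) show that
\begin{equation}\label{iso}
X\cong Y\text{ in }\cP_\Gamma\iff[X]=[Y].
\end{equation}
A complete subgraph $\Delta$ gives a subcategory $\cP_\Delta$. If $H$ is hereditary then $\cP_H:=\cP_{\Gamma_H}$ is full. If $H$ is also saturated, its objects are exactly the $X$ with $[X]\in M_H$.

Modules over $L_{\bf k}(\Gamma)$ are the same as modules over the category ${\bf k}\otimes\cP_\Gamma$. So an equivalence $\Phi:\cP_\Gamma\to\cP_\Lambda$ yields a ${\bf k}$-linear Morita equivalence for every ${\bf k}$. Over a field it induces $[X]\mapsto[\Phi X]$ on $\cV$.

\subsection{Reduction to Triangular Digraphs}

\begin{proposition}\label{red}
For row-countable $\Gamma$ there is a row-finite $\tilde\Gamma$, whose vertex set contains $V$, with $*$-isomorphisms $L_{\bf k}(\Gamma)\cong\bigoplus_{u,v\in V}uL_{\bf k}(\tilde\Gamma)v$ and with $V$ generating $L_{\bf k}(\tilde\Gamma)$ as an ideal. In particular the two algebras are Morita equivalent. The cycles of $\tilde\Gamma$ are pairwise disjoint if and only if those of $\Gamma$ are, and in that case $\tilde\Gamma$ can be taken triangular.
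\end{proposition}

\begin{proof}
We first desingularize, as in \cite{dt,ar}. If $v$ emits infinitely many arrows $e_1,e_2,\dots$, put $v_0=v$, add vertices $v_1,v_2,\dots$, and replace the $e_i$ by arrows $f_i:v_{i-1}\to v_i$ and $g_i:v_{i-1}\to te_i$. Send $e_i$ to $f_1\cdots f_{i-1}g_i$. Giving the $f_i$ degree 0 makes this homomorphism graded, so it is injective. It maps onto the stated corner, since a path from $V$ to $v_i$ ends in $p=f_1\cdots f_i$, and $pp^*$ is the image of $v-\sum_{j\le i}e_je_j^*$. Also $v_i=p^*vp$. Cycles of the two digraphs correspond, and so do intersecting pairs of cycles.

Now suppose that the digraph is row-finite with disjoint cycles. For each cycle $e_1\cdots e_n$ with $n>1$, let $\rho$ be the row consisting of $e_2\cdots e_n$ and the paths $e_2\cdots e_{i-1}f$, where $2\le i\le n$, $sf=se_i$ and $f\ne e_i$. It is a unitary with target $te_1$. Replace $e_1$ by new arrows, one for each path in the row $e_1\rho$. No arrow occurring in any $\rho$ is removed, and $e_1=(e_1\rho)\rho^*$. So this substitution is a $*$-isomorphism fixing the vertices. Since an exit never returns to its cycle, the new digraph is triangular.
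\end{proof}

\section{Loops and the Graph Monoid}

In Sections 3--5 all digraphs are triangular. For a loop vertex $v$, let $Y_v$ be the list of targets of the exits of its loop, and put $y_v=[Y_v]$. Thus $v=v+y_v$.

\begin{lemma}\label{fin}
If $z+y=z$ in $M_\Gamma$ and $z\in\gen y$, then $y=0$.
\end{lemma}

\begin{proof}
The hypotheses involve finitely many relations, so we may replace $\Gamma$ by a finite complete subgraph. Suppose $y\neq0$, and rewrite $y$ as a sum of sinks and loop vertices. Choose a vertex $u$ in this sum that is not a successor of any other vertex in it. Write $\gen y=M_H$. No loop vertex of $H$ other than $u$ leads to $u$. So for $w\in H$ the number $\mu(w)$ of paths from $w$ that reach $u$ for the first time at their end is finite. The function $\mu$ respects the relations of $\Gamma_H$. It therefore gives a homomorphism $\gen y\to\N$ with $\mu(y)>0$, contradicting $z+y=z$.
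\end{proof}

\begin{lemma}\label{top}
\begin{enumerate}
\item[(i)] A loop vertex $v$ is determined by $\gen v$. There is a homomorphism $\mu_v:\gen v\to\N$ with $\mu_v(v)=1$ and $\mu_v^{-1}(0)=\gen{y_v}$.
\item[(ii)] Suppose $x$ freely generates $\gen x$, and put $L=L_\F(\Gamma)$. Then either $x$ is a loop vertex with no exit and is not the class of a simple module, or $x$ is a vertex $u$ with $uLu=\F u$ and is the class of a simple module.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every loop vertex in $\gen v$ is a successor of $v$, which gives the first claim. Define $\mu_v$ by counting paths to $v$ as in Lemma \ref{fin}. The last claim follows from $\gen v=\N v+\gen{y_v}$.

(ii) Since $x$ is indecomposable, it is a vertex $u$, and each successor of $u$ emits at most one arrow. If the paths from $u$ reach a loop, we are in the first case, with endomorphism ring $\F[x,x^{-1}]$. Otherwise these paths have distinct targets, so $uLu$ is spanned by the elements $pp^*=u$. Then $uL$ is simple because $L$ is semiprime.
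\end{proof}

\begin{proposition}\label{loops}
Let $\alpha:M_\Gamma\to M_\Lambda$ be a marked isomorphism. There is a bijection $v\mapsto v'$ between the loop vertices of $\Gamma$ and those of $\Lambda$ such that
\[
\alpha(v)\in v'+\gen{y_{v'}}\qquad\text{and}\qquad\alpha(y_v)=y_{v'}.
\]
The inverse bijection has the same properties for $\alpha^{-1}$.
\end{proposition}

\begin{proof}
Put $x=\alpha(v)$, $y=\alpha(y_v)$ and $\mu=\mu_v\alpha^{-1}$. If $y=0$, then Lemma \ref{top}(ii) and the marking show that $x=v'$ for a loop vertex $v'$ with no exit.

Suppose $y\ne0$. A formal sum representing $x$ has exactly one term with $\mu=1$, its \emph{head}, and its other terms lie in $\gen y$. Take such a sum $u_0+z$ with head $u_0$. By confluence, $u_0+z$ and $u_0+z+y$ can be rewritten to the same sum.

Assume that no representative of $x$ has a loop vertex as its head. Then repeatedly rewriting the head produces distinct vertices $u_0,u_1,\dots$ determined by $u_0$. So the two rewritings change the head the same number of times, and in doing so they add the same element $r\in\gen y$ to the other terms. Comparing the other terms gives $z+r=z+r+y$, contrary to Lemma \ref{fin}.

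We may therefore take $u_0$ to be a loop vertex $v'$. Rewriting it reproduces it and adds $y_{v'}$, which lies in $\gen y$. The same comparison now gives
\begin{equation}\label{kl}
z+y+ky_{v'}=z+ly_{v'}\qquad\text{for some }k,l\ge0.
\end{equation}
Write $\gen{y_{v'}}=M_H$. Lemma \ref{fin}, applied to the image of \eqref{kl} in the monoid of $\Lambda_{/H}$, shows that $y\in\gen{y_{v'}}$. Hence $\gen y=\gen{y_{v'}}$ and $x\in v'+\gen{y_{v'}}$. If $l\le k$, then $z+ly_{v'}$ absorbs $y+(k-l)y_{v'}$, again contrary to Lemma \ref{fin}. So $n=l-k>0$, and separativity gives $y=ny_{v'}$.

In all cases $\alpha\gen v=\gen{v'}$. By Lemma \ref{top}(i), the same construction for $\alpha^{-1}$ takes $v'$ back to $v$. When $y\ne0$ it gives $y_{v'}=n'y$ with $n'>0$. Then $y=nn'y$, and $n=1$ by Lemma \ref{fin}.
\end{proof}

\section{Lifting Isomorphisms of Graph Monoids}

\subsection{Shifts and Slides}

A \textbf{shift} in $\cP_\Gamma$ is a triple $\sigma=(X,Y,\theta)$ where $\theta:X\oplus Y\to X$ is an isomorphism. We call $Y$ its \emph{defect}. An isomorphism from $\sigma$ to a shift $(X_1,Y,\theta_1)$ with the same defect is an isomorphism $a:X\to X_1$ with $a\theta=\theta_1(a\oplus1)$. Each loop vertex gives a shift $\sigma_v=(v,Y_v,\theta_v)$.

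A \textbf{slide} $m$ from $Y$ to $Y'$ is a pair of isomorphisms
\[
b:Z\oplus W\to Y,\qquad b':Y'\to W\oplus Z.
\]
It turns $\sigma=(X,Y,\theta)$ into the shift $m\sigma=(X\oplus Z,Y',\theta')$, where $\theta'$ is the composite
\[
X\oplus Z\oplus Y'\xrightarrow{1\oplus1\oplus b'}X\oplus Z\oplus W\oplus Z\xrightarrow{1\oplus b\oplus1}X\oplus Y\oplus Z\xrightarrow{\theta\oplus1}X\oplus Z.
\]
A slide with $Z=0$ just replaces the defect by an isomorphic object. The \emph{reverse} of $m$ is the slide $\bar m=(b'^{-1},b^{-1})$ from $Y'$ to $Y$.

\begin{lemma}\label{rev}
Slides take isomorphic shifts to isomorphic shifts, and $\bar m m\sigma\cong\sigma$.
\end{lemma}

\begin{proof}
For the first claim, replace an isomorphism $a$ by $a\oplus1_Z$. For the second, put $a=\theta(1\oplus b):X\oplus Z\oplus W\to X$. The definition gives $\bar mm\sigma=(X\oplus Z\oplus W,\,Y,\,a\oplus b^{-1})$, and $a(a\oplus b^{-1})=\theta(a\oplus1)$.
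\end{proof}

We also write $m$ for a finite sequence of composable slides, and $\bar m$ for their reverses in the opposite order. Write $\sigma\sim\sigma'$ if $\sigma'\cong m\sigma$ for some such $m$. By Lemma \ref{rev} this is an equivalence relation. Functors preserve it, since $\Phi(m\sigma)=(\Phi m)(\Phi\sigma)$.

\begin{lemma}\label{exist}
Let $v$ be a loop vertex, $x\in v+\gen{y_v}$ and $[Y]=y_v$. There is a shift $(X,Y,\theta)\sim\sigma_v$ with $[X]=x$.
\end{lemma}

\begin{proof}
By refinement, $x=v+z_1+\dots+z_r$ with each $z_i\le y_v$. By \eqref{iso} there is a slide from $Y_v$ to itself with $[Z]=z_i$. Apply these slides to $\sigma_v$, followed by a slide to $Y$ with $Z=0$.
\end{proof}

\subsection{Partial Lifts}

Fix a marked isomorphism $\alpha:M_\Gamma\to M_\Lambda$ and hereditary saturated sets $H,H'$ with $\alpha(M_H)=M_{H'}$. Suppose that $\Xi:\cP_H\to\cP_{H'}$ is an equivalence inducing $\alpha$ on $M_H$, with quasi-inverse $\Xi'$. The case $H=\emptyset$ suffices for countable digraphs.

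A complete subgraph $\Delta\subseteq\Gamma$ is \emph{small} if it contains $\Gamma_H$ and has only finitely many other vertices. A \textbf{partial lift} of $\alpha$ is a functor $\Phi:\cP_\Delta\to\cP_\Lambda$, with $\Delta$ small, such that
\begin{enumerate}
\item[(a)] the restriction of $\Phi$ to $\cP_H$ is isomorphic to $\Xi$;
\item[(b)] $[\Phi u]=\alpha(u)$ for each vertex $u$ of $\Delta$;
\item[(c)] $\Phi\sigma_v\sim\sigma_{v'}$ for each loop vertex $v$ of $\Delta$ outside $H$.
\end{enumerate}
These conditions depend only on the isomorphism class of $\Phi$. A loop vertex of $\Gamma$ may be a sink of $\Delta$, in which case (c) does not apply to it. Small subgraphs of $\Lambda$ and partial lifts of $\alpha^{-1}$ are defined in the same way, using $H'$ and $\Xi'$.

\begin{lemma}\label{extend}
Let $\Phi:\cP_\Delta\to\cP_\Lambda$ be a partial lift of $\alpha$. For every sufficiently large small $\Sigma\subseteq\Lambda$, the functor $\Phi$ takes values in $\cP_\Sigma$, and there is a partial lift $\Psi:\cP_\Sigma\to\cP_\Gamma$ of $\alpha^{-1}$ such that $\Psi\Phi$ is isomorphic to the inclusion.
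\end{lemma}

\begin{proof}
Take $\Sigma$ so large that $\cP_\Sigma$ contains $\Phi u$ and $\Phi\theta_u$ for $u\notin H$, as well as the shifts, slides and isomorphisms witnessing (c). These are finitely many data.

Let $K\supseteq H'$ be hereditary and saturated in $\Sigma$, and let $\cP_K$ be the corresponding full subcategory of $\cP_\Sigma$. Since its objects are closed under isomorphisms and summands, the set
\[
K^\flat=\{u\text{ a vertex of }\Delta\mid\Phi u\in\cP_K\}
\]
is hereditary in $\Delta$. It contains $H$. For increasing $K$ we construct $\Psi$ on $\cP_K$, satisfying (a)--(c) for $\alpha^{-1}$, and isomorphisms $\eta_u:\Psi\Phi u\to u$ for $u\in K^\flat$, such that
\begin{equation}\label{nat}
\eta_u\circ\Psi\Phi\theta_u=\theta_u\circ\bigoplus_{se=u}\eta_{te}\qquad\text{whenever $u$ is not a sink of }\Delta.
\end{equation}
We use two observations.

(A) Let $v\notin H$ be a loop vertex of $\Delta$. By (c), $\Phi v\cong v'\oplus Z$ in $\cP_\Sigma$, with $[Z]\in\gen{y_{v'}}$ in $M_\Sigma$. Hence $v\in K^\flat$ if and only if $v'\in K$. Also $v'\notin H'$, since $\alpha\gen v=\gen{v'}$.

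(B) Suppose $\Psi$ is defined on $\cP_K$, and $\eta$ is defined on a hereditary subset of $K^\flat$ containing $H$ and all loop vertices of $\Delta$ in $K^\flat$. Then $\eta$ extends to $K^\flat$. Indeed, treat the finitely many remaining vertices in turn, each after its proper successors. At a sink $u$ choose any isomorphism; one exists by \eqref{iso}, because $[\Psi\Phi u]=u$. At a transient vertex, \eqref{nat} defines $\eta_u$.

Start with $K=H'$ and $\Psi=\Xi'$. Condition (a) provides $\eta$ on $H$, and it extends to $K^\flat$ by (A) and (B).

If $K$ does not contain every vertex of $\Sigma$, choose $w\notin K$ whose proper successors in $\Sigma$ all lie in $K$. As $K$ is saturated, $w$ is a sink or a loop vertex of $\Sigma$. The saturation $K_1$ of $K\cup\{w\}$ is obtained by successively adding transient vertices $u$. Once $\Psi$ is defined at $w$, we extend it to these by $\Psi u=\bigoplus_{se=u}\Psi(te)$ and $\Psi\theta_u=1$. There are three cases.

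\emph{Case 1: $w$ is a sink of $\Sigma$.} Let $\Psi w$ be any object of class $\alpha^{-1}(w)$.

\emph{Case 2: $w=v'$ is a loop vertex of $\Sigma$, and $v$ is not a loop vertex of $\Delta$.} By Proposition \ref{loops}, $[\Psi Y_w]=y_v$ and $\alpha^{-1}(w)\in v+\gen{y_v}$. Lemma \ref{exist} gives a shift $(X,\Psi Y_w,\theta)\sim\sigma_v$ with $[X]=\alpha^{-1}(w)$. Let this be $\Psi\sigma_w$.

In these two cases $K_1^\flat$ has no new loop vertex of $\Delta$ by (A), so (B) extends $\eta$.

\emph{Case 3: $w=v'$ for a loop vertex $v$ of $\Delta$.} We have $\Phi\sigma_v\cong m\sigma_w$ in $\cP_\Sigma$, for a sequence $m$ of slides from $Y_w$ to $\Phi Y_v$. Since $Y_w\in\cP_K$, all these slides lie in $\cP_K$, and all vertices of $Y_v$ lie in $K^\flat$. Thus $\Psi m$ and $\eta_{Y_v}$ are already defined. Put
\[
\rho=\bigl(v,\ \Psi\Phi Y_v,\ \theta_v(1\oplus\eta_{Y_v})\bigr),\qquad \Psi\sigma_w:=\overline{\Psi m}\,\rho.
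\]
The second shift has defect $\Psi Y_w$, so this defines $\Psi$ at $w$, and hence on $\cP_{K_1}$. Condition (c) holds because $\rho\sim\sigma_v$. By Lemma \ref{rev},
\[
\Psi\Phi\sigma_v\cong(\Psi m)(\Psi\sigma_w)\cong\rho.
\]
An isomorphism between these shifts is exactly an $\eta_v$ satisfying \eqref{nat}.

To check (b) at $w$, take $Z\in\cP_K$ as in (A), and put $z=[\Psi Z]=\alpha^{-1}[Z]\in\gen{y_v}$. Then
\[
[\Psi w]+z=v=\alpha^{-1}(w)+z.
\]
Add an element $z'$ with $z+z'\in\N y_v$. Both $[\Psi w]$ and $\alpha^{-1}(w)$ absorb $y_v$, so they are equal. Finally $K^\flat\cup\{v\}$ is hereditary, and (A) and (B) extend $\eta$ to $K_1^\flat$.

After finitely many steps $K$ contains every vertex of $\Sigma$.
\end{proof}

\subsection{The Lifting Theorem}

\begin{theorem}\label{lift}
If $\Gamma$ and $\Lambda$ are triangular, every marked isomorphism $\alpha:M_\Gamma\to M_\Lambda$ is induced by an equivalence $\cP_\Gamma\to\cP_\Lambda$.
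\end{theorem}

\begin{proof}
Consider pairs $(H,\Xi)$, where $H$ is hereditary and $\Xi:\cP_H\to\cP_\Lambda$ is a fully faithful functor with $[\Xi v]=\alpha(v)$ for $v\in H$. By Zorn's Lemma there is a pair that is maximal under extension. Its set $H$ is saturated: a nonsink $u$ whose arrows all end in $H$ can be added, by putting $\Xi u=\bigoplus\Xi(te)$ and $\Xi\theta_u=1$. Write $\alpha(M_H)=M_{H'}$. By \eqref{iso}, $\Xi$ is an equivalence onto $\cP_{H'}$. It remains to rule out $H\ne V$.

Start with $\Delta_1=\Gamma_H$ and $\Phi_1=\Xi$, and apply Lemma \ref{extend} alternately to $\alpha$ and $\alpha^{-1}$. We get increasing small subgraphs $\Delta_n,\Sigma_n$, partial lifts
\[
\cP_{\Delta_n}\xrightarrow{\ \Phi_n\ }\cP_{\Sigma_n}\xrightarrow{\ \Psi_n\ }\cP_{\Delta_{n+1}},
\]
and isomorphisms $\eta^n$ and $\zeta^n$ from $\Psi_n\Phi_n$ and $\Phi_{n+1}\Psi_n$ to the inclusions. We take $\Delta_{n+1}$ so large that it has a vertex outside $H$, that it has every arrow of $\Gamma$ starting in $\Delta_n$, and that $\eta^n$ lies in $\cP_{\Delta_{n+1}}$. Similarly $\Sigma_{n+1}$ has every arrow of $\Lambda$ starting in $\Sigma_n$.

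As soon as $\Phi_{n+1}$ is constructed, we adjust it. The maps $\zeta^n_{\Phi_nX}\circ\Phi_{n+1}(\eta^n_X)^{-1}$ form an isomorphism from its restriction to $\cP_{\Delta_n}$ onto $\Phi_n$. Conjugate $\Phi_{n+1}$ by these maps at the old vertices and by the identity at the new ones, and transport $\zeta^n$ accordingly. Then $\Phi_{n+1}$ extends $\Phi_n$, and
\begin{equation}\label{tri}
\zeta^n_{\Phi_nX}=\Phi_{n+1}(\eta^n_X)\qquad(X\in\cP_{\Delta_n}).
\end{equation}

The unions of the $\Delta_n$ and of the $\Sigma_n$ are the full subgraphs on hereditary sets $K\supsetneq H$ and $K'$. The $\Phi_n$ combine to a functor $\Phi:\cP_K\to\cP_{K'}$ extending $\Xi$. It is faithful, because each $\Psi_n\Phi_n$ is. Given $g:\Phi X\to\Phi Y$, choose $n$ with $X,Y$ in $\cP_{\Delta_n}$ and $g$ in $\cP_{\Sigma_n}$. Naturality of $\zeta^n$ and \eqref{tri} give
\[
g=\Phi\bigl(\eta^n_Y\circ\Psi_n(g)\circ(\eta^n_X)^{-1}\bigr).
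\]
So $\Phi$ is full. As $\cP_{K'}$ is full in $\cP_\Lambda$, this contradicts maximality.
\end{proof}

\section{Self-extensions and Derived Equivalence}

Let $\Gamma$ be triangular and $L=L_\F(\Gamma)$. We use the following part of the classification of simple modules \cite[Section 4.1]{ko}; see also \cite{ara}. If $\Gamma$ is finite, every nonprojective simple module has the form $vL/f(c^*)L$, where $c$ is a loop at $v$ and $f\in\F[x]$ is irreducible with $f(0)=1$.

\begin{theorem}\label{rigid}
A finitely presented $L$-module $N$ with $\Ext^1(N,N)=0$ is projective.
\end{theorem}

\begin{proof}
Write $P^\vee=\Hom_L(P,L)$, and present $N$ as the cokernel of a map $d:P_1\to P_0$ of finitely generated projectives. The image of $d^\vee$ is projective, so its kernel is a summand of $P_0^\vee$. The corresponding summand of $P_0$ splits off from $N$. We may thus assume that $d^\vee$ is injective, that is, $N^\vee=0$. Suppose that $N\ne0$.

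Both conditions on $N$ pass to $\bar N=N/NI(H)$ over $\bar L=L/I(H)$, for $H$ hereditary and saturated. Indeed, $\bar L$ is flat on both sides because $I(H)$ has local units. So $\bar L\otimes d^\vee$ is injective, and $\Ext^1_{\bar L}(\bar N,\bar N)\cong\Ext^1_L(N,\bar N)$. The last group is a quotient of $\Ext^1_L(N,N)$ by Fact \ref{std}(i). Since $N$ is finitely generated, there is a maximal $H$ with $\bar N\ne0$. Passing to $\Gamma_{/H}$, we may assume that
\begin{equation}\label{min}
N=NI(H)\quad\text{for every nonempty hereditary saturated }H.
\end{equation}

We may take $d$ to be a matrix over $L_0=L_\F(\Delta)$, for a finite complete subgraph $\Delta$. Its cokernel $N_0$ over $L_0$ is nonzero and has zero dual. So a simple quotient of $N_0$ is not projective, and has the form $vL_0/f(c^*)L_0$. Consequently $Q=vL/f(c^*)L$ is a quotient of $N$.

Let $H$ be the hereditary saturated set of vertices that do not lead to $v$. For $u\in H$, left multiplication by $c^*$ is locally nilpotent on $vLu$, so $Qu=0$. On the other hand $c$ has no exit in $\Gamma_{/H}$, so $Qv$ maps onto $\F[x,x^{-1}]/(f)\ne0$. By \eqref{min}, $H$ is empty. Hence $c$ has no exit in $\Gamma$.

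Now \eqref{min} gives $N=N(LvL)$. Put $R=vLv\cong\F[x,x^{-1}]$. By Fact \ref{std}(iii), $vL$ is free over $R$ and $N\cong Nv\otimes_RvL$, with $Nv$ finitely generated. So $Nv$ is a sum of cyclic modules, none of them free since $N^\vee=0$. Thus $N$ has a summand $N_1=vL/gL$ with $g\in R$ a nonzero nonunit. The resolution $0\to vL\xrightarrow{g}vL\to N_1\to0$ gives $\Ext^1(N_1,N_1)\cong R/(g)\ne0$, a contradiction.
\end{proof}

\begin{corollary}\label{der}
Let $R=\bigoplus_{i,j}e_iRe_j$ be a ring, where the $e_i$ are orthogonal idempotents. If $R$ is derived equivalent to $L$, then it is Morita equivalent to $L$.
\end{corollary}

\begin{proof}
The images $T_i$ of the modules $e_iR$ are compact generators of the derived category of $L$, with $\Hom(T_i,T_j[n])=0$ for $n\ne0$. By Fact \ref{std}(i), $T_i$ is a finite sum $\bigoplus_nT_i^n[-n]$ of shifted finitely presented modules. The group $\Ext^1(T_i^n,T_i^n)$ is a summand of $\Hom(T_i,T_i[1])=0$, so $T_i^n$ is projective by Theorem \ref{rigid}. Likewise $\Hom(T_i^n,T_j^m)=0$ for $m\ne n$.

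Hence the full subcategory on the modules $P_i=\bigoplus_nT_i^n$ is equivalent to the one on the $T_i$, and so to the one on the $e_iR$. If $\Hom(P_i,N)=0$ for all $i$, then $\Hom(T_i,N[n])=0$ for all $i,n$, so $N=0$. The $P_i$ are therefore a generating family of finitely generated projectives, and the module categories are equivalent.
\end{proof}

\section{Classification}

\subsection{Row-countable Digraphs with Disjoint Cycles}

\begin{theorem}\label{main}
Let $\F$ be a field, and let $\Gamma$ and $\Lambda$ be row-countable digraphs. Assume that the cycles of $\Gamma$ are pairwise disjoint, as is the case if $L_\F(\Gamma)$ has finite Gelfand-Kirillov dimension. The following are equivalent.
\begin{enumerate}
\item[(i)] $L_\F(\Gamma)$ and $L_\F(\Lambda)$ are Morita equivalent as rings.
\item[(ii)] $L_\F(\Gamma)$ and $L_\F(\Lambda)$ are derived equivalent.
\item[(iii)] There is a marked isomorphism $\cV(L_\F(\Gamma))\to\cV(L_\F(\Lambda))$.
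\item[(iv)] $L_{\bf k}(\Gamma)$ and $L_{\bf k}(\Lambda)$ are Morita equivalent as ${\bf k}$-algebras for every ${\bf k}$.
\end{enumerate}
Every isomorphism as in (iii) is induced by an $\F$-linear Morita equivalence. If $\Gamma$ and $\Lambda$ are countable, the conditions are also equivalent to
\begin{enumerate}
\item[(v)] $C^*(\Gamma)$ and $C^*(\Lambda)$ are stably isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{red} we may take $\Gamma$ triangular and $\Lambda$ row-finite. This is harmless for (v) as well: desingularization preserves the stable isomorphism class \cite{dt}, and $*$-isomorphisms extend to the enveloping $C^*$-algebras. The implications (iv)$\Rightarrow$(i), (i)$\Rightarrow$(ii) and (i)$\Rightarrow$(iii) are clear, and (ii)$\Rightarrow$(i) is Corollary \ref{der}.

Each of (iii) and (v) gives $M_\Gamma\cong M_\Lambda$. If $\Lambda$ had distinct cycles $C,D$ based at $u$, the orthogonal idempotents $CC^*,DD^*$ would give $2u\le u$. This is impossible in $M_\Gamma$ by Lemma \ref{fin}. So in either case we may take $\Lambda$ triangular too. Theorem \ref{lift} now proves (iii)$\Rightarrow$(iv) and the lifting assertion.

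The class $x$ of a simple projective module freely generates $\gen x$. In the two cases of Lemma \ref{top}(ii), the corner of the $C^*$-algebra is $C(\mathbb T)$ and $\mathbb C$ respectively. So the isomorphism of monoids given by (v) is marked, which proves (iii).

Conversely, let $\Gamma$ be countable. Take a sequence $(X_i)$ of nonzero objects of $\cP_\Gamma$ in which each nonzero isomorphism class occurs infinitely often. The $*$-ring $\bigoplus_{i,j}\Hom(X_j,X_i)$ depends only on $\cP_\Gamma$ up to equivalence. Taking each nonempty list infinitely often identifies it with $M_\infty(L_\Z(\Gamma))$. So (iii) and Theorem \ref{lift} give a $*$-isomorphism $M_\infty(L_{\mathbb C}(\Gamma))\cong M_\infty(L_{\mathbb C}(\Lambda))$. Passing to enveloping $C^*$-algebras gives (v).
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, the following are equivalent.
\begin{enumerate}
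\item[(i)] $L_\F(\Gamma)\cong L_\F(\Lambda)$ as rings.
\item[(ii)] There are a marked isomorphism $\alpha$ and a matrix $(z_{uv})$ over $\cV(L_\F(\Lambda))$, indexed by the vertices $u$ of $\Gamma$ and $v$ of $\Lambda$, with finitely many nonzero entries in each row and column, such that $\sum_vz_{uv}=\alpha[u]$ and $\sum_uz_{uv}=[v]$.
\item[(iii)] $L_\Z(\Gamma)\cong L_\Z(\Lambda)$ as $*$-rings.
\end{enumerate}
When both vertex sets are finite, (ii) just asks for a marked $\alpha$ with $\alpha[1]=[1]$.
\end{corollary}

\begin{proof}
The last assertion is refinement, and (iii)$\Rightarrow$(i) is clear.

Assume (ii). Lift $\alpha$ to an equivalence $\Phi:\cP_{\tilde\Gamma}\to\cP_{\tilde\Lambda}$, and choose objects $Z_{uv}$ of class $z_{uv}$. By \eqref{iso}, $\Phi u\cong\bigoplus_vZ_{uv}$ and $v\cong\bigoplus_uZ_{uv}$. So both rings in (iii) are $*$-isomorphic to $\bigoplus\Hom(Z_{uv},Z_{u_1v_1})$.

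Assume (i). We get $\alpha$ and two decompositions $\bigoplus P_u=\bigoplus Q_v$ of the module $L_\F(\Lambda)$, with $[P_u]=\alpha[u]$ and $[Q_v]=[v]$. Each summand lies in a submodule that is a countable partial sum of both decompositions. So there is a continuous exhaustive chain of common partial sums with countable steps. Passing to its successive quotients, we may assume that both families are countable.

Choose an exhaustive chain of finite partial sums, taken alternately from the two decompositions, and let $Z_1,Z_2,\dots$ be its successive quotients. Each family is now divided into finite blocks, and the sum of each block is isomorphic to the sum of at most two consecutive $Z_i$. By refinement, each $[Z_i]$ splits according to the $u$ in one block, and also according to the $v$ in one block. Common refinements of these two splittings give the $z_{uv}$.
\end{proof}

\subsection{Finite Digraphs and Shortcuts}

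A finite digraph with disjoint cycles has the same Morita type as its complete reduction \cite[Section 2.4]{ko}. This is a \emph{completely reduced} digraph: it is finite and triangular, and has no transient vertices. For such a $\Gamma$, write $u>v$ if $u\leadsto v$ and $u\ne v$. An arrow from $u$ to $w$ is a \emph{shortcut} if $u>v>w$ for some $v$.

Let $B_\Gamma$ be the adjacency matrix with its diagonal set to 0. Its row at a loop vertex $v$ represents $y_v$. Let $G$ be the group of integer matrices $1+\sum_{u>v}a_{uv}E_{uv}$, where the $E_{uv}$ are matrix units. For $u>v$ consider two moves:
\begin{enumerate}
\item[(R)] for each nonloop arrow $v\to w$, add an arrow $u\to w$;
\item[(C)] for each nonloop arrow $w\to u$, add an arrow $w\to v$.
\end{enumerate}
They add only shortcuts, and multiply $B_\Gamma$ by $1+E_{uv}$ on the left and on the right respectively. They are instances of the row and column additions in \cite{errs1}, where matrix equivalences as in (ii) below are used for $C^*$-algebras.

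\begin{theorem}\label{short}
For completely reduced $\Gamma,\Lambda$ as above and any field $\F$, the following are equivalent.
\begin{enumerate}
\item[(i)] $L_\F(\Gamma)$ and $L_\F(\Lambda)$ are Morita equivalent.
\item[(ii)] The vertex sets can be identified, preserving $>$ and the sinks, so that $B_\Lambda=UB_\Gamma W$ with $U,W\in G$.
\item[(iii)] The moves (R) and (C) turn $\Gamma$ and $\Lambda$ into isomorphic digraphs.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $\alpha$ be a marked isomorphism. It matches the sinks, since they index the simple projectives, and it matches the loop vertices by Proposition \ref{loops}. This bijection preserves $>$, because here $w\in\gen v$ if and only if $v\leadsto w$. Use it to identify the vertices.

By Proposition \ref{loops}, the elements $\alpha(v)$ are represented by the rows of some $W\in G$. Row $v$ of $B_\Gamma W$ and row $v$ of $B_\Lambda$ then represent the same element of $M_\Lambda$, and both are supported on $\{w\mid w<v\}$. By confluence they differ by an integer combination of the rows $w<v$ of $B_\Lambda$. Hence $B_\Gamma W\in GB_\Lambda$.

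(ii)$\Rightarrow$(iii). The matrices $1+E_{uv}$ generate the nilpotent group $G$. Let $S$ be the monoid they generate. If $aS\cap bS=\emptyset$ or $Sa\cap Sb=\emptyset$ for some $a,b\in S$, then $a,b$ generate a free monoid, which is impossible in a nilpotent group. So $G=S^{-1}S=SS^{-1}$. Writing $U=U_1^{-1}U_2$ and $W=W_2W_1^{-1}$ with $U_i,W_i\in S$, we get $U_1B_\Lambda W_1=U_2B_\Gamma W_2$.

(iii)$\Rightarrow$(i). Let $u>v$. The relations at vertices below $u$ give $y_u=v+z$, for some sum $z$ of such vertices, and neither move changes these relations. Move (R) does nothing if $v$ is a sink. Otherwise it replaces $y_u$ by the equal element $y_u+y_v$, so it leaves the monoid unchanged. For (C), the substitution $u\mapsto u+v$ takes each old $y_w$ to the new one. The substitution $u\mapsto u+z$ takes each new $y_w$ to the old one, because $u+v+z=u$. So they define mutually inverse homomorphisms. They fix the sinks, and Theorem \ref{main} applies.
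\end{proof}

When the Gelfand-Kirillov dimension is less than 4 there is no chain $u>v>w$. Then $UB_\Gamma W=B_\Gamma$, and we recover the theorem of Ko\c{c} and \"Ozayd\i n.

\begin{example}
Take loop vertices $u,v$ and a sink $w$, with $a\ge1$ arrows $u\to v$, $b\ge1$ arrows $v\to w$, and $c\ge0$ shortcuts $u\to w$. The Gelfand-Kirillov dimension is 4. Multiplication by $G$ on both sides fixes $a$ and $b$, and adds an arbitrary element of $a\Z+b\Z$ to $c$. So $(a,\ b,\ c\bmod\gcd(a,b))$ is a complete Morita invariant of this family.
\end{example}

\subsection{The Two Hypotheses}

\begin{example}
Row-countability is needed, even in Gelfand-Kirillov dimension 0. Let a vertex $v$ emit $\kappa$ arrows to a sink, where $\kappa$ is infinite. The algebra $L$ is Morita equivalent to $vLv$, which consists of the finitely supported $\kappa\times\kappa$ matrices with a unit adjoined. Its monoid is
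\[
\{(m,n)\in\Z^2\mid m>0,\text{ or }m=0\text{ and }n\ge0\},
\]
and $(0,1)$ is the only simple class. This does not depend on $\kappa$. However, the socles of all finitely generated projectives are countably generated if and only if $\kappa=\aleph_0$.
\end{example}

\begin{example}
Disjointness is needed, even for finite digraphs. For $a\in\{1,2\}$, let $\Gamma_a$ have six loops at $w$, one loop at each of $u_1,u_2$, one arrow $u_1\to w$, and $a$ arrows $u_2\to w$. Since $w=6w$, the relations $u_2=u_2+w$ and $u_2=u_2+2w$ are equivalent. So the two monoids coincide, and there are no simple projectives.

The ideal $I$ generated by $w$ is the smallest nonzero ideal of $L=L_\F(\Gamma_a)$. We have $K_0(I)=\Z/5$ and $L/I\cong\F[x_1^{\pm1}]\times\F[x_2^{\pm1}]$. The index map $\partial:K_1(L/I)\to K_0(I)$ kills scalars and, up to sign, sends $x_1$ to $1$ and $x_2$ to $a$. A Morita equivalence respects $\partial$. On $K_1(L/I)$ it acts through the induced isomorphism of these commutative rings, so it can only permute the $x_i$, invert them, and multiply them by scalars. Thus the condition $\partial x_1=\pm\partial x_2$ is Morita invariant. It holds for $a=1$ and fails for $a=2$.
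\end{example}

Intersecting cycles therefore require further invariants. That case, which includes the question whether the Cuntz splice preserves the Morita type, is not settled here.

\end{document}
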